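# A Short Proof of the Distortion Bound for Three-Sample Participatory Budgeting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goyal, Sakshuwong, Sarmasarkar and Goel showed that their randomized Nash bargaining scheme for participatory budgeting, which consults three random voters, has distortion at most $1.66$. Their proof relies on a solver's output for 1244 bilinear programs. We give a one-page proof that can be checked by hand and yields the slightly better bound $1+3\sqrt3/8<1.65$. It uses convexity, the triangle inequality, and bounds on two cubics in one variable. A separate short argument shows that every median scheme has distortion less than $1.76$. The earlier bound for that class, $1.80$, was obtained from 2136 linear programs.

## 1 Introduction

In participatory budgeting (PB), residents decide by vote how public money is divided among projects. In the divisible model, votes and outcomes are points of the unit simplex, and a voter's cost is the $\ell_1$ distance from their vote to the outcome. The *distortion* of a mechanism is the worst-case ratio of its expected social cost to the optimal social cost.

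Goyal et al. [5] asked how small the distortion can be when only a few voters are consulted. They showed that returning one random vote, or a convex combination of two, cannot beat distortion $2$. Their main theorem is that three votes suffice to do so. In their scheme $\mathfrak n_{\rm rand}$, two random voters bargain, a third random vote is the disagreement point, and the distortion is at most $1.66$.

Their proof passes to groups of six voters through the *pessimistic distortion* of Fain et al. [3]. It distinguishes two cases for each of the twenty triples in a group, reduces the $2^{20}$ combinations to 1244 by symmetry, and solves a bilinear program for each. We replace this with a direct argument.

### 1.1 Our Contributions

We prove that $\mathrm{Distortion}(\mathfrak n_{\rm rand})\le 1+3\sqrt3/8<1.65$ for any number of voters and projects (Theorem 11). The bound holds for every choice of randomization that the definition of the scheme allows.

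The scheme starts at the coordinate-wise median $y$ of the three votes and moves to a nearest point of the simplex. The outcome therefore deviates from the optimum in two ways. Some deviations are *inherited* from $y$, and others are *new*. Since the optimum also lies in the simplex, the outcome is at least as close to $y$ as the optimum is. This says precisely that the new deviations have no more total length than the inherited ones. This inequality is the only link between projects that the final estimate needs. Adding it with weight $1/2$ leaves a problem in one variable.

We also prove that the class $\mathcal M$ of median schemes has distortion less than $1.76$ (Theorem 8). Neither proof uses a computer or any lemma of [5].

### 1.2 Related Work

The model and both schemes come from [5], which is the closest earlier work. Our rounded outcome in §6.1 is a form of the hypothetical scheme in [5, §6.1]. The first part of Lemma 9 corresponds to their comparison of that scheme with $\mathfrak n_{\rm rand}$, which we derive from convexity.

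Treating a budget as the set of units of money that it funds is the per-dollar view of knapsack voting [4]. It also underlies the incremental allocation space of [5].

Fain et al. [2] introduced sequential deliberation. They analyzed it on median graphs by embedding the graph in a hypercube, where the median of three points is a majority vote in each coordinate. Tu and Goel [6] use a continuous version of this calculation on the line. Our Lemma 5 is the same device. On the simplex the majority outcome can be infeasible, and what we add is a way to bound the cost of repairing it.

Carmel, Das and Nguyen [1] use medians of constant-size subsets to beat the factor $2$ in rank aggregation. Their algorithms select among many candidate solutions, whereas the schemes studied here see a single triple.

### 1.3 Future Directions

With the lower bound of [5], the distortion of $\mathfrak n_{\rm rand}$ lies between $1.38$ and $1.65$. We do not determine its exact value. It would also be useful to extend the argument to several rounds of bargaining.

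### 1.4 Roadmap

The model is in §2, deviation sets are in §3, and the schemes are in §4. We treat median schemes in §5 and $\mathfrak n_{\rm rand}$ in §6. **The main theorem needs only Lemma 5, §4.1 and §6.**

## 2 Model and Preliminaries

There are $m$ projects and $n$ voters. We write $t_+=\max(t,0)$.

**Definition 1.** A *budget* is a point of $\mathbb B=\{u\in[0,1]^m:\sum_j u_j=1\}$. A *vote profile* is a list $v_1,\dots,v_n$ of budgets. With $d(u,v)=\|u-v\|_1$, the (average) *social cost* of any vector $u\in[0,1]^m$ is
$$C(u)=\frac1n\sum_{i=1}^n d(u,v_i).$$

Throughout, we fix a profile and a budget $o$ that minimizes $C$ over $\mathbb B$.

### 2.1 Distortion

**Definition 2.** The *distortion* of a mechanism is the least $\rho$ such that its outcome $z$ satisfies $\mathbb E\,C(z)\le\rho\,C(o)$ on every profile. The distortion of a class of mechanisms is the supremum over its members.

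One may also impose caps on the projects, respected by all votes. Our bounds continue to hold. In each coordinate, the outcomes below lie between the smallest and largest sampled vote, and caps can only increase the optimal cost.

### 2.2 Model of preference aggregation

The votes $a,b,c$ are drawn from the profile independently and uniformly at random. Voters $a$ and $b$ bargain, and $c$ is the disagreement point. The rule $\mathfrak n_{\rm rand}$ for choosing the outcome is given in §4.1. We also consider the following class.

**Definition 3.** A *median scheme* outputs a budget $z$ minimizing $d(z,a)+d(z,b)+d(z,c)$, with ties broken arbitrarily. The class of median schemes is denoted by $\mathcal M$.

In [5] this is phrased as maximizing total overlap utility. The two formulations agree, because $\sum_j\min(u_j,v_j)=1-d(u,v)/2$ for budgets $u,v$.

Let $y$ be the coordinate-wise median, $y_j=\operatorname{median}(a_j,b_j,c_j)$. It need not be a budget. Its *excess* is $e=1-\sum_jy_j$.

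## 3 Deviation sets

Let $\Omega=[m]\times[0,1)$, with Lebesgue measure $|\cdot|$ on each of the $m$ intervals. A vector $u\in[0,1]^m$ funds the set $L(u)=\{(j,t):t<u_j\}$. Integrals are over $\Omega$ unless indicated otherwise.

**Definition 4.** The *deviation set* of $u$ is the symmetric difference $D(u)=L(u)\triangle L(o)$. For $x\in\Omega$, let $q(x)$ be the fraction of voters $i$ with $x\in D(v_i)$.

**Lemma 5.** For all $u,v\in[0,1]^m$ we have $d(u,v)=|D(u)\triangle D(v)|$, and
$$C(o)=\int q,\qquad C(u)-C(o)=\int_{D(u)}(1-2q).\tag{1}$$
Moreover, $D(y)$ consists of the points that lie in at least two of $D(a),D(b),D(c)$. Hence $\Pr[x\in D(y)]=q^2(3-2q)$, where $q=q(x)$.

*Proof.* We have $d(u,v)=|L(u)\triangle L(v)|=|D(u)\triangle D(v)|$. Averaging over the voters gives
$$C(u)=\int_{D(u)}(1-q)+\int_{\Omega\setminus D(u)}q.$$
Since $D(o)=\emptyset$, this yields (1).

Next, $t<y_j$ holds exactly when at least two of $a_j,b_j,c_j$ exceed $t$. So membership in $L(y)$ is decided by majority. Complementing three bits complements their majority, so membership in $D(y)$ is also decided by majority. Its probability is $3q^2(1-q)+q^3$. ∎

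## 4 Overview of the schemes

### 4.1 The randomized Nash bargaining scheme $\mathfrak n_{\rm rand}$

We restate the construction of [5, §4.2], using a sign to merge its two cases. If $y$ underspends, each bargainer adds half of the missing amount to projects on which they want more. If $y$ overspends, each removes half of the surplus from projects on which they want less.

Formally, let $\sigma=1$ if $e\ge0$ and $\sigma=-1$ otherwise. For each bargainer $w\in\{a,b\}$, put $s^w_j=\big(\sigma(w_j-y_j)\big)_+$. The outcome is
$$z=y+\sigma(r^a+r^b),$$
where $r^a,r^b$ are any random vectors satisfying
$$0\le r^w_j\le s^w_j,\qquad \sum_j r^w_j=\frac{|e|}2,\qquad \mathbb E[r^w_j\mid a,b,c]=\lambda_w s^w_j .$$
The constant of proportionality is necessarily $\lambda_w=|e|/(2\sum_j s^w_j)$, and we set $\lambda_w=0$ when $e=0$.

Since $w$ and $o$ are budgets, $\sum_j s^w_j\ge\sigma\sum_j(w_j-y_j)=|e|$ and $e=\sum_j(o_j-y_j)$. Therefore
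$$\lambda_w\le\tfrac12\qquad\text{and}\qquad |e|\le d(o,y).\tag{2}$$

Because $y_j$ is a median, at most one of $s^a_j,s^b_j$ is positive. We say that $w$ *controls* project $j$ if $s^w_j>0$. In that case $z_j$ lies between $y_j$ and $w_j$, and its conditional mean is $(1-\lambda_w)y_j+\lambda_w w_j$. If neither bargainer controls $j$, then $z_j=y_j$. In particular, $z$ is a budget with $d(z,y)=|e|$.

### 4.2 Median schemes $\mathcal M$

**Lemma 6.** Every outcome $z$ of a median scheme satisfies $d(z,y)=|e|$.

*Proof.* Let $I_j$ be the interval spanned by $a_j,b_j,c_j$. For every real $t$,
$$|t-a_j|+|t-b_j|+|t-c_j|\ge |I_j|+|t-y_j|,$$
with equality when $t\in I_j$. Thus every budget $u$ satisfies
$$d(u,a)+d(u,b)+d(u,c)\ \ge\ \sum_j|I_j|+d(u,y)\ \ge\ \sum_j|I_j|+|e|.$$
The budget constructed in §4.1 with $r^w=\lambda_ws^w$ makes both inequalities tight. Hence so does every minimizer. ∎

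## 5 Distortion of schemes in $\mathcal M$

By Lemma 6, repairing $y$ adds at most $|e|$ to the social cost. To bound $|e|$, we share each point of $D(y)$ equally among the sampled voters who deviate there. We then let each voter's downward and upward deviations partly cancel.

For $x\in\Omega$, let $W_x(b,c)$ equal $0$, $\frac32$ or $1$ according as $x$ lies in none, exactly one, or both of $D(b),D(c)$. Put $h(q)=q(3-2q)(1-2q)$. The following estimate is proved in Appendix A.

**Lemma 7.** For all $x\in L(o)$ and $x'\in\Omega\setminus L(o)$,
$$h(q(x))+h(q(x'))+\mathbb E\,\big|W_x(b,c)-W_{x'}(b,c)\big|\ \le\ K:=\tfrac32+\tfrac1{192}.$$

**Theorem 8.** $\mathrm{Distortion}(\mathcal M)\le 1+K/2<1.76$.

*Proof.* Lemma 6 and the triangle inequality give $C(z)\le C(y)+|e|$. By Lemma 5,
$$\mathbb E\,C(y)-C(o)=\int q\,h(q)=\mathbb E\int_{D(a)}h(q).$$

Let $\chi$ equal $1$ on $L(o)$ and $-1$ elsewhere, so that $e=\int_{D(y)}\chi$. By Lemma 5 again,
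$$\mathbf 1_{D(y)}(x)=\tfrac13\Big(\mathbf 1_{D(a)}(x)W_x(b,c)+\mathbf 1_{D(b)}(x)W_x(a,c)+\mathbf 1_{D(c)}(x)W_x(a,b)\Big).$$
Multiply this identity by $\chi$ and integrate. The three resulting integrals have the same distribution, so the triangle inequality gives
$$\mathbb E\,C(z)-C(o)\le\mathbb E\left[\int_{D(a)}h(q)+\Big|\int_{D(a)}\chi(x)\,W_x(b,c)\,dx\Big|\right].\tag{3}$$

Condition on $a$. Since $a$ and $o$ are budgets, the sets $D(a)\cap L(o)$ and $D(a)\setminus L(o)$ both have measure $\delta=d(a,o)/2$. If $\delta=0$, the bracket in (3) vanishes. Otherwise, draw $x$ and $x'$ uniformly from these two sets, independently of $b,c$. The bracket then equals
$$\delta\,\mathbb E_{x,x'}\big[h(q(x))+h(q(x'))\big]+\delta\,\big|\mathbb E_{x,x'}[W_x(b,c)-W_{x'}(b,c)]\big|.$$
Move the absolute value inside the expectation and average over $b,c$. By Lemma 7, the result is at most $K\delta$. Finally, $\mathbb E\,\delta=C(o)/2$. ∎

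## 6 Distortion of $\mathfrak n_{\rm rand}$

In this section $z$ is the outcome of $\mathfrak n_{\rm rand}$.

### 6.1 Construction of the rounded outcome

Given $a,b,c$, define a random vector $\tilde z\in[0,1]^m$ one project at a time. If bargainer $w$ controls project $j$, then with probability $\lambda_w$ we *switch $j$ to $w$*, setting $\tilde z_j=w_j$. In all other cases, $\tilde z_j=y_j$. The vector $\tilde z$ is used only in the analysis and need not be a budget.

**Lemma 9.** $\mathbb E\,C(z)\le\mathbb E\,C(\tilde z)$ and $\mathbb E\,d(\tilde z,y)\le\mathbb E\,d(o,y)$.

*Proof.* Condition on $a,b,c$. On uncontrolled projects, $z_j=\tilde z_j$. If $w$ controls $j$, then $z_j$ lies in the interval between $y_j$ and $w_j$, while $\tilde z_j$ has the same mean and lies at its endpoints. A convex function $\phi$ lies below its chord, so $\mathbb E\,\phi(z_j)\le\mathbb E\,\phi(\tilde z_j)$. The first claim follows because $C$ is a sum of convex functions of single coordinates.

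The conditional mean of $d(\tilde z,y)$ is $\lambda_a\sum_js^a_j+\lambda_b\sum_js^b_j=|e|$. This is at most $d(o,y)$ by (2). ∎

### 6.2 Distortion under $\mathfrak n_{\rm rand}$

Define the probabilities of an inherited deviation and of a new deviation at $x$ by
$$\alpha(x)=\Pr[x\in D(\tilde z)\cap D(y)],\qquad \beta(x)=\Pr[x\in D(\tilde z)\setminus D(y)].$$

**Lemma 10.** At every point, $\alpha\le q^2(3-2q)$ and $\beta\le q(1-q)^2$. Moreover, $\int\beta\le\int\alpha$.

*Proof.* The bound on $\alpha$ follows from Lemma 5.

Suppose $x=(j,t)\in D(\tilde z)\setminus D(y)$. Then $j$ was switched to a bargainer $w$ with $x\in D(w)$. Since $x\notin D(y)$, neither of the other two sampled voters deviates at $x$. For each of the two bargainers, this pattern of deviations has probability $q(1-q)^2$. Given $a,b,c$, the switch has probability at most $\frac12$ by (2). Hence $\beta\le 2\cdot\frac12\cdot q(1-q)^2$.

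Finally,
$$d(\tilde z,y)-d(o,y)=|D(\tilde z)\triangle D(y)|-|D(y)|=|D(\tilde z)\setminus D(y)|-|D(\tilde z)\cap D(y)|.$$
Taking expectations and applying Lemma 9 gives $\int\beta-\int\alpha\le0$. ∎

**Theorem 11.** $\mathrm{Distortion}(\mathfrak n_{\rm rand})\le 1+\dfrac{3\sqrt3}{8}<1.65$.

*Proof.* Apply Lemma 9 and (1), then add the nonnegative quantity $\frac12\int(\alpha-\beta)$:
$$\mathbb E\,C(z)-C(o)\ \le\ \int(1-2q)(\alpha+\beta)\ \le\ \int\Big[\big(\tfrac32-2q\big)\alpha+\big(\tfrac12-2q\big)\beta\Big].$$
By the pointwise bounds in Lemma 10, the right side is at most $\int q\,f(q)$, where
$$f(q)=q(3-2q)\big(\tfrac32-2q\big)_+ +(1-q)^2\big(\tfrac12-2q\big)_+ .$$
Since $C(o)=\int q$, it suffices to show that $f\le 3\sqrt3/8$ on $[0,1]$.

If $q\le\frac14$, then
$$f(q)=\tfrac12+\tfrac32q-\tfrac92q^2+2q^3\ \le\ \tfrac12+\tfrac32q-4q^2\ \le\ \tfrac{41}{64}\ <\ \tfrac{3\sqrt3}8 .$$

If $q\ge\frac14$, put $t=(\frac32-2q)_+$. Then $f(q)=\frac12\,t\,(\frac94-t^2)$. Over $t\ge0$, this is largest at $t=\frac{\sqrt3}2$, where it equals $\frac{3\sqrt3}8$. ∎

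## 7 Conclusion

Both three-sample upper bounds of [5] have elementary proofs, with slightly better constants. For $\mathfrak n_{\rm rand}$, two properties explain the bound. The outcome is a budget nearest to the coordinate-wise median, and in expectation each project moves at most halfway from that median toward a bargainer's vote. For general median schemes, the gain over distortion $2$ comes from cancellation between each voter's downward and upward deviations.

## Appendix A: Proof of Lemma 7

This appendix is used only for Theorem 8. Write $x=(j,t)$ and $x'=(k,t')$, so that $t<o_j$ and $t'\ge o_k$. Put $q_1=q(x)$, $q_2=q(x')$ and $\theta=q_1+q_2$.

**Step 1: $\theta\le1$.** Let $v$ be a uniformly random vote. We claim that
$$\Pr[v_k>o_k]\le\Pr[v_j\ge o_j].$$
This is immediate if $j=k$. Otherwise, move a sufficiently small $\varepsilon>0$ from project $j$ to project $k$ in $o$, which is possible because $o_j>0$. The cost $C$ changes by $2\varepsilon\big(\Pr[v_j\ge o_j]-\Pr[v_k>o_k]\big)$. This is nonnegative by the optimality of $o$, proving the claim. Therefore
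$$\theta=\Pr[v_j\le t]+\Pr[v_k>t']\le\Pr[v_j<o_j]+\Pr[v_k>o_k]\le1 .$$

**Step 2: the expectation.** Let $\tau$ be the fraction of voters who deviate at both $x$ and $x'$. A fraction $\theta-2\tau$ deviate at exactly one of these points, and a fraction $1-\theta+\tau$ deviate at neither. The quantity $|W_x(b,c)-W_{x'}(b,c)|$ equals:

- $\frac32$ if one of $b,c$ deviates at exactly one point and the other at neither;
- $\frac12$ if one of $b,c$ deviates at exactly one point and the other at both;
- $1$ if both deviate only at $x$, or both deviate only at $x'$;
- $0$ otherwise.

Its expectation is thus
$$(3-3\theta+4\tau)(\theta-2\tau)+(q_1-\tau)^2+(q_2-\tau)^2=3\theta(1-\theta)+q_1^2+q_2^2+\tau(8\theta-6-6\tau).$$

**Step 3: the bound.** Add $h(q_1)+h(q_2)$, using $h(q)=3q-8q^2+4q^3$. The left side of Lemma 7 becomes
$$6\theta-\tfrac{13}2\theta^2+\theta^3-\big(\tfrac72-3\theta\big)(q_1-q_2)^2+\tau(8\theta-6-6\tau).$$
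Since $\theta\le1$, the term containing $(q_1-q_2)^2$ is nonpositive. Put $\eta=\theta-\frac12\le\frac12$. Then $8\theta-6\le4\eta$, so the last term is at most $\tau(4\eta-6\tau)\le\frac23\eta^2$. The whole expression is therefore at most
$$\tfrac32+\tfrac14\eta-5\eta^2+\eta^3+\tfrac23\eta^2\ \le\ \tfrac32+\tfrac14\eta-3\eta^2\ \le\ \tfrac32+\tfrac1{192}.\qquad∎$$
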